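\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\NN{{\mathbf N}}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\pBn{{\partial\Bn}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\oz{\overline z}
\newcommand\oL{\overline L}
\newcommand\Mh{$M$-harmonic }
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\Op{\operatorname{Op}_h}
\newcommand\FF[3]{{}_2\!F_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}
\allowdisplaybreaks[4]

\begin{document}

\title[$M$-harmonic Besov spaces in $L^p$]{$L^p$ Besov-Bergman spaces and Bergman kernels of $M$-harmonic functions}
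\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blaschke and Engli\v s described the $L^2$ Bergman spaces of $M$-harmonic functions on the ball of~$\CC^n$ by means of complex tangential derivatives. We extend their theorem to all exponents $0<p\le\infty$ and all real weight parameters, and find the exact range in which normal or arbitrary derivatives can be used instead. For $1\le p<\infty$ we identify the $M$-harmonic functions in the Sobolev space of any real order $t$ with weight $(1-|z|^2)^s$; they are all pluriharmonic if and only if $t\ge n+(s+1)/p$. We also show that the weighted $M$-harmonic Bergman kernels are dominated by the holomorphic ones, and determine when the Bergman projections are bounded on weighted $L^p$ spaces. The proofs treat the hypergeometric factors in Folland's expansion as smooth joint multipliers of the sublaplacian and the complex normal derivative.
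\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Bn$ is the unit ball of $\CC^n$, $n\ge2$, and $\rho(z):=1-|z|^2$. A function on $\Bn$ is \emph{$M$-harmonic} if it lies in the kernel of the invariant Laplacian
$$ \widetilde\Delta=4\rho(z)\sum_{a,b=1}^n(\delta_{ab}-z_a\oz_b)\frac{\partial^2}{\partial z_a\partial\oz_b}. $$
For $0<p\le\infty$ and $\gamma\in\RR$, let $L^p_\gamma$ consist of the functions $g$ on $\Bn$ with
$$ \|g\|_{p,\gamma}:=\|\rho^\gamma g\|_{L^p(\Bn,dz/\rho)}<\infty . $$
If $d\mu_s:=\pi^{-n}(s+1)_n\rho^s\,dz$, $s>-1$, are the usual probability measures, then $L^p(d\mu_s)=L^p_{(s+1)/p}$ for $p<\infty$. The \Mh functions in $L^p_\gamma$, $\gamma>0$, thus form the weighted \Mh Bergman spaces.

For holomorphic functions it is classical that such spaces can be described by derivatives, that this extends the scale to all real~$\gamma$, and that the Bergman projections act boundedly on it; see \cite{Ru},~\cite{ZZ}. On the real hyperbolic ball, \"Ureyen \cite{U1},~\cite{U2} has recently built the corresponding theory for $1\le p<\infty$, starting from estimates of the reproducing kernels.

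Less is known in the \Mh case. Moebius invariant Besov spaces were studied by Hahn and Youssfi~\cite{HY}, and Hardy spaces by Ahern, Bruna and Cascante~\cite{ABC}, among others. Engli\v s and Youssfi \cite{EY}, \cite{EY2} continued the Hilbert spaces $\mathcal M_s$ of \Mh functions in $L^2(d\mu_s)$, and their reproducing kernels~$K_s$, analytically to $s>-n-1$. They gave evidence that $K_s$ has no closed form, and described the boundary behavior of a model kernel in its place. The work closest to ours is that of Blaschke and Engli\v s~\cite{BlE}. Their main theorem characterizes $\mathcal M_s$ by complex tangential derivatives and identifies it with a space of Folland~\cite{Fo1}. They also found the \Mh functions in the unweighted $L^2$ Sobolev spaces of order $0\le t\le n$. They left open the orders $t<0$ and $n<t<n+1$ and the general weighted case, and suggested that pluriharmonicity is forced exactly when $t\ge n+\frac{s+1}2$. Their method relies on orthogonality and is confined to $p=2$. Here we treat all~$p$ and answer these questions.

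We need some notation. Let $X_1,\dots,X_{2n^2}$ be a list of the complex tangential fields $L_{ab}=\oz_a\partial/\partial z_b-\oz_b\partial/\partial z_a$ and their conjugates~$\oL_{ab}$, and put
$$ \square:=-\sum_{a,b}(L_{ab}\oL_{ab}+\oL_{ab}L_{ab}),\qquad
 \cR:=\sum_a\Big(z_a\frac\partial{\partial z_a}-\oz_a\frac\partial{\partial\oz_a}\Big). $$
For a function $g$ on $\Bn$ and $x>0$ we write $g_x(\zeta):=g(e^{-x}\zeta)$, $\zeta\in\pBn$. The real normal derivative is $\cN:=|z|\,\partial/\partial|z|=-\partial/\partial x$. Let $\cH^{jk}$ be the space of spherical harmonics of bidegree $(j,k)$. On it, $\square$ and $\cR$ act as the scalars
$$ \lambda_{jk}=4jk+(2n-2)(j+k),\qquad \tau_{jk}=j-k. $$
By \cite{Fo2} and \cite[Theorem~2.1]{ABC}, every \Mh $f$ has a unique expansion, convergent locally uniformly in~$\Bn$,
\begin{equation}\label{exp}
 f_x=\sum_{j,k\ge0}u_{jk}(x)f_{jk},\qquad
 u_{jk}(x)=\frac{(n)_j(n)_k}{(n)_{j+k}}e^{-(j+k)x}\FF{j,k}{j+k+n}{e^{-2x}},
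\end{equation}
with $f_{jk}\in\cH^{jk}$. Here $u_{jk}(0)=1$, and $f$ is pluriharmonic if and only if $f_{jk}=0$ whenever $jk>0$.

Fix a smooth nonincreasing $\chi$ on $\RR$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and let $\varphi(\lambda):=\chi(\lambda)-\chi(2\lambda)$. Define functions on $\pBn$ by the finite sums
$$ f^0:=f(0),\qquad f^\nu:=\sum_{j,k}\varphi(2^{-\nu}\lambda_{jk})f_{jk}\quad(\nu\ge1). $$
Let $\cB^p_\gamma$ be the space of all \Mh $f$ with
$$ \|f\|_{\cB^p_\gamma}:=\big\|\big(2^{-\nu\gamma}\|f^\nu\|_{L^p(\pBn)}\big)_{\nu\ge0}\big\|_{\ell^p}<\infty . $$
This says that the boundary value $\sum f_{jk}$ lies in the nonisotropic Besov space of order $-2\gamma$ attached to~$\square$.

\begin{theorem*}[Theorem~\ref{PA}]
Let $0<p\le\infty$ and $\gamma\in\RR$. For \Mh $f$, each of
\begin{align*}
 &|f(0)|+\sum_{i_1,\dots,i_m}\|X_{i_1}\cdots X_{i_m}f\|_{p,\gamma+m/2}&&(m\in\NN,\ m>-2\gamma),\\
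 &\|(I+\square)^tf\|_{p,\gamma+t}&&(t>-\gamma)
\end{align*}
is equivalent to $\|f\|_{\cB^p_\gamma}$. The same is true of
$$ |f(0)|+\|\cN^mf\|_{p,\gamma+m}\quad\text{and}\quad\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{p,\gamma+m}\qquad(m\in\NN,\ m>-\gamma) $$
if and only if $\gamma>-n$.
\end{theorem*}

Taking $m=0$ shows that $\cB^p_\gamma$ is the Bergman space when $\gamma>0$. For $p=2$ and $\gamma=\frac{s+1}2$, orthogonality makes $\|f\|_{\cB^2_\gamma}$ equivalent to the Hardy norm of $(I+\square)^{-(s+1)/2}f$. The first half of the theorem then reduces to the characterizations in the main theorem of~\cite{BlE}.

The second result concerns the weighted Sobolev spaces $W^{t,p}(\Bn,d\mu_s)$, whose definition is given in Section~\ref{Sec5}.

\begin{theorem*}[Theorem~\ref{PB}]
Let $1\le p<\infty$, $s>-1$ and $t\in\RR$. The \Mh functions in $W^{t,p}(\Bn,d\mu_s)$ form the space $\cB^p_{(s+1)/p-t}$ if $t<n+\frac{s+1}p$, and its subspace of pluriharmonic functions if $t\ge n+\frac{s+1}p$.
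\end{theorem*}

For $p=2$ this confirms the threshold suggested in~\cite{BlE}. For $p=2$ and $s=0$ it replaces the range $0\le t\le n$ by the optimal one, $-\infty<t<n+\frac12$.

\begin{theorem*}[Theorem~\ref{PC} and Corollary~\ref{PD}]
For every $s>-n-1$,
$$ |K_s(z,w)|\lesssim|1-\spr{z,w}|^{-n-1-s},\qquad K_s(z,z)\asymp\rho(z)^{-n-1-s}. $$
For $s,s'>-1$ and $1\le p<\infty$, the Bergman projection onto $\mathcal M_s$ is bounded on $L^p(d\mu_{s'})$ if and only if $s'+1<p(s+1)$.
\end{theorem*}

The key to all three results is Theorem~\ref{PE}. We regard $u_{jk}(x)$ as a function of the eigenvalues $(\lambda_{jk},\tau_{jk})$ rather than of $(j,k)$. The radial equation depends polynomially on these, and the maximum principle bounds all derivatives with respect to them. This gives symbol estimates without evaluating any hypergeometric integral.

Section~\ref{Sec2} collects tools from analysis on the sphere, and Section~\ref{Sec3} contains the symbol estimates. The three theorems are proved in Sections~\ref{Sec4}, \ref{Sec5} and~\ref{Sec6}.

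We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\asymp B$ if also $B\lesssim A$. Further, $\NN=\{0,1,\dots\}$, $(a)_m$ is the Pochhammer symbol, $\partial^\alpha$ is a partial derivative in~$\RR^{2n}$, and $\|\cdot\|_p$ is the $L^p$ (quasi)norm for the normalized surface measure $d\sigma$ on~$\pBn$. We always put $q:=\min(p,1)$. Whenever an index $\nu\ge1$ is present, $h$ stands for~$2^{-\nu}$.

\section{Preliminaries}\label{Sec2}
For the basic facts on $\cH^{jk}$ see \cite{Fo1} and \cite[Chapter~12]{Ru}. We have $|\tau_{jk}|\le\lambda_{jk}$, $1+\lambda_{jk}\asymp(j+1)(k+1)$, and $\lambda_{jk}\ge2$ unless $j=k=0$. Also
$$ d_{jk}:=\dim\cH^{jk}\asymp(j+k+1)(j+1)^{n-2}(k+1)^{n-2}. $$
Hence, for $l\ge1$,
\begin{equation}\label{weyl}
 \sum_{j+k=l}d_{jk}\lesssim l^{2n-2},\qquad
 \sum_{\lambda_{jk}\le l}d_{jk}\lesssim\sum_{k\ge0}(k+1)^{n-2}\Big(\frac l{k+1}\Big)^n\lesssim l^n .
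\end{equation}
The kernel of the orthogonal projection $\Pi_{jk}$ onto $\cH^{jk}$ satisfies $\|\Pi_{jk}(\cdot,\eta)\|_2^2=d_{jk}$. Thus $\|v\|_\infty\le d_{jk}^{1/2}\|v\|_2$ on~$\cH^{jk}$, and $\|\Pi_{jk}v\|_\infty\le d_{jk}\|v\|_1$ for all~$v$.

A \emph{word} $Z$ is a product, possibly empty, of $a$ of the fields $X_i$ and $b$ copies of~$\cR$. Its order is $|Z|:=\frac a2+b$. Words commute with~$\cN$. Since $L_{ab}^*=-\oL_{ab}$ and $\cR^*=\cR$ in $L^2(d\sigma)$, the adjoint of a word is a word up to sign, and $\square=\sum_iX_i^*X_i$. The field $L_{ab}$ commutes with the Euclidean Laplacian, so it maps $\cH^{jk}$ into $\cH^{j-1,k+1}$. Consequently, for each word $Z$ there is an integer $e$ with
\begin{equation}\label{word}
 Z\cH^{jk}\subset\cH^{j-e,k+e},\qquad \|Zv\|_2\lesssim(1+\lambda_{jk})^{|Z|}\|v\|_2\quad(v\in\cH^{jk}),
\end{equation}
where spaces with a negative index are zero.

The hypergeometric series in \eqref{exp} has nonnegative coefficients. Therefore
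\begin{equation}\label{prob}
 \cN^mu_{jk}(x)=\int y^me^{-xy}\,d\varpi_{jk}(y)
\end{equation}
for a probability measure $\varpi_{jk}$ on $[j+k,\infty)$, and so
\begin{equation}\label{mono}
 0\le\cN^mu_{jk}(x)\le e^{-(j+k)(x-x')}\cN^mu_{jk}(x'),\qquad 0<x'<x.
\end{equation}
In particular $u_{jk}(x)\|f_{jk}\|_\infty\le d_{jk}e^{-(j+k)(x-x')}\|f_{x'}\|_1$. Multiplying the $f_{jk}$ by a sequence of polynomial growth thus yields another \Mh function. This defines $(I+\square)^tf$, for instance.

For $h>0$ let $w_h(\zeta,\eta):=(1+|1-\spr{\zeta,\eta}|/h)^{-1}$. Recall from \cite[Section~5.1]{Ru} that $|1-\spr{\zeta,\eta}|^{1/2}$ is a metric on $\pBn$ whose balls of radius $\sqrt h\le1$ have measure $\asymp h^n$. It follows that
\begin{equation}\label{wh}
 w_h(\zeta,\eta)w_h(\eta,\eta')\le2w_h(\zeta,\eta'),\qquad \int w_h(\zeta,\eta)^N\,d\sigma(\eta)\lesssim h^n\quad(N>n).
\end{equation}
Consider a family of operators $T$ on $\pBn$ depending on $h\in(0,1]$ and possibly on other parameters. We call it \emph{local} if for every $N$ the kernels satisfy $|T(\zeta,\eta)|\le C_Nh^{-n}w_h(\zeta,\eta)^N$, uniformly in all parameters. By~\eqref{wh}, products and adjoints of local operators are local, and local operators are uniformly bounded on $L^p(d\sigma)$ for $p\ge1$.

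We shall use the finite propagation speed for~$\square$: there is a constant $C_0$ such that the distribution kernel of $\cos(t\sqrt\square)$ is supported in
\begin{equation}\label{fps}
 |1-\spr{\zeta,\eta}|^{1/2}\le C_0|t| .
\end{equation}
This is Melrose's theorem~\cite{Me}, combined with the equivalence of the left-hand side to the control distance of~$\square$; see also~\cite{CCMS}. The next lemma follows from it by the method of Cheeger, Gromov and Taylor~\cite{CGT}. For joint functional calculi on the sphere in general, see Martini~\cite{Ma}.

\begin{lemma}\label{local}
Let $Z$ be a word, and let $F$ range over a set of smooth functions on $\RR^2$ with a common compact support and uniform bounds on each derivative. Then the operators $h^{|Z|}ZF(h\square,h\cR)$ and $h^{|Z|}F(h\square,h\cR)Z$ are local.
\end{lemma}

\begin{proof}
By taking adjoints, it is enough to treat the first family. From \eqref{word} we get $\|Z\Pi_{jk}(\cdot,\eta)\|_\infty\lesssim(1+\lambda_{jk})^{|Z|}d_{jk}$. So if $G$ ranges over a bounded subset of the Schwartz space $\mathcal S(\RR^2)$, then by \eqref{weyl} the kernel of $ZG(\sqrt{h\square},h\cR)$ is bounded by a constant times
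\begin{equation}\label{crude}
 \sum_{j,k}(1+h\lambda_{jk})^{-n-|Z|-1}(1+\lambda_{jk})^{|Z|}d_{jk}\lesssim h^{-n-|Z|}.
\end{equation}
Take $G(a,b):=F(a^2,b)$. Fix $\zeta,\eta$ and define $R$ by $|1-\spr{\zeta,\eta}|^{1/2}=(2C_0+3)R\sqrt h$. If $R\le1$, then \eqref{crude} is the required bound.

If $R>1$, write $G=G_1+G_2$, where $\widehat G_1(t,\theta)=\chi(|t|/R)\chi(|\theta|/R^2)\widehat G(t,\theta)$. Since $G_1$ is even in its first variable,
$$ G_1(\sqrt{h\square},h\cR)=\frac1{4\pi^2}\iint\widehat G_1(t,\theta)\cos(t\sqrt{h\square})\,e^{i\theta h\cR}\,dt\,d\theta . $$
The operator $e^{i\theta h\cR}$ is composition with the rotation $\zeta\mapsto e^{i\theta h}\zeta$. By \eqref{fps} and the triangle inequality, the kernel of $G_1(\sqrt{h\square},h\cR)$ is supported within distance $(2C_0+\sqrt2)R\sqrt h$ of the diagonal. It therefore vanishes near $(\zeta,\eta)$. On the other hand, $R^{2N}G_2$ stays bounded in $\mathcal S(\RR^2)$ for each~$N$. Applying \eqref{crude} to it gives the bound $h^{-n-|Z|}R^{-2N}$.
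\end{proof}

Since $|\tau_{jk}|\le\lambda_{jk}$, the lemma covers $\psi(h\square)$ for $\psi\in C_c^\infty(\RR)$, and also $\chi(h\square)$.

Let $Q:=[\frac14,4]\times[-4,4]$, with coordinates $(\Lambda,\Theta)$. The points $(h\lambda_{jk},h\tau_{jk})$ that lie in $Q$ will be called \emph{spectral points}. Fix a smooth $\Phi$ supported in the interior of $Q$ and equal to $1$ on $[\frac12,2]\times[-2,2]$, and set
$$ \Op(F):=(\Phi F)(h\square,h\cR),\qquad F\in C^\infty(Q). $$
For functions on $Q$ that depend on parameters, \emph{$F=O(c)$ will mean that $F$ and each of its derivatives in $(\Lambda,\Theta)$ is $\lesssim c$ in modulus, uniformly in the parameters.} In that case $c^{-1}h^{|Z|}Z\Op(F)$ is local.

Suppose $F=O(1)$ is real and $F\ge c_0>0$ at the spectral points. We then put $F^\dagger:=\iota\circ F$, where $\iota\in C^\infty(\RR)$ satisfies $\iota(y)=1/y$ for $y\ge c_0$. Thus $F^\dagger=O(1)$, and $F^\dagger=1/F$ at the spectral points.

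For $p<1$ we need Peetre's maximal function
$$ v^*_h(\zeta):=\sup_\eta w_h(\zeta,\eta)^{2n/q}|v(\eta)| . $$
It increases with~$h$, and $|v|\le v_x^*\le(1+x/h)^{2n/q}v_h^*$ for all $x,h>0$.

\begin{lemma}\label{peetre}
Let $T$ be local. For continuous $v$, and for \Mh $f$ and $\nu\ge1$,
$$ \|(Tv)_h^*\|_p\lesssim\|v_h^*\|_p^{1-q}\|v\|_p^q,\qquad \|(Tf^\nu)^*_h\|_p\lesssim\|f^\nu\|_p . $$
\end{lemma}

\begin{proof}
By \eqref{wh},
$$ (Tv)_h^*(\zeta)\lesssim h^{-n}\int w_h(\zeta,\cdot)^{2n/q}|v|\,d\sigma\le v_h^*(\zeta)^{1-q}\,h^{-n}\int w_h(\zeta,\cdot)^{2n}|v|^q\,d\sigma . $$
For $p\ge1$ the first inequality follows from Schur's test. For $p<1$, integrate the $p$-th power and use H\"older's inequality with exponents $\frac1{1-p}$ and~$\frac1p$. Applied to the identity $f^\nu=\Op(1)f^\nu$, the first inequality gives $\|(f^\nu)_h^*\|_p\lesssim\|f^\nu\|_p$. Applied once more, it gives the second.
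\end{proof}

In polar coordinates, $dz/\rho$ is a constant multiple of $e^{-2nx}(1-e^{-2x})^{-1}dx\,d\sigma$. So for $\beta>0$,
\begin{equation}\label{polar}
 \big\|x^\beta\|g_x\|_p\big\|_{L^p((0,1),dx/x)}\lesssim\|g\|_{p,\beta}\lesssim\big\|x^\beta\|g_x\|_p\big\|_{L^p((0,\infty),dx/x)} .
\end{equation}

\begin{lemma}\label{sum}
Let $\beta,\epsilon,c>0$. Suppose that $g_x=\sum_{\nu\ge1}g_{\nu,x}$ and
$$ x^\beta\|g_{\nu,x}\|_p\le a_\nu\min\{c2^\nu x,(c2^\nu x)^{-1}\}^\epsilon\qquad(x>0). $$
Then $\|g\|_{p,\beta}\lesssim\|(a_\nu)\|_{\ell^p}$, uniformly in~$c$.
\end{lemma}

\begin{proof}
Any fixed positive power of the minimum has bounded sum over $\nu$ and bounded integral against $dx/x$. Now use \eqref{polar}, together with the subadditivity of $\|\cdot\|_p^p$ if $p\le1$, and with the Minkowski and H\"older inequalities if $p>1$.
\end{proof}

Finally, let $g\in C^\infty(\Bn)$ be \Mh for $|z|<e^{-1/2}$, and let $\beta>0$. Then
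\begin{equation}\label{grad}
 \sum_{|\alpha|\le m}\|\partial^\alpha g\|_{p,\beta}\lesssim\|g_{1/2}\|_\infty+\sum_{|Z|+l\le m}\|Z\cN^lg\|_{p,\beta}.
\end{equation}
On $|z|\ge\frac12$ this holds because the $X_i$, $\cR$ and $\cN$ span the complexified tangent space at every point of $\CC^n\setminus\{0\}$. On $|z|\le\frac12$ it follows from interior elliptic estimates and the maximum principle.

\section{The radial factors $u_{jk}$}\label{Sec3}
For $\lambda>0$ and $\tau\in\RR$, let $\ell>0$ solve $\ell(\ell+2n-2)=\lambda+\tau^2$, and put $a=\frac{\ell+\tau}2$, $b=\frac{\ell-\tau}2$. Since $\ell+n-1>|\tau|$, we have $a,b>-\frac{n-1}2$. Define
$$ u(x;\lambda,\tau):=\frac{\Gamma(a+n)\Gamma(b+n)}{\Gamma(n)\Gamma(\ell+n)}\,e^{-\ell x}\FF{a,b}{\ell+n}{e^{-2x}} . $$
Then $u(x;\lambda_{jk},\tau_{jk})=u_{jk}(x)$ for $j+k>0$, and $u(0;\lambda,\tau)=1$ by Gauss' formula. Comparing coefficients shows that
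$$ (1-e^{-2x})(u''-\tau^2u)-(2n-2)u'=\lambda u . $$
On a small complex neighborhood of any given $(\lambda,\tau)$, the $i$-th coefficient of the series is holomorphic and uniformly $\lesssim(1+i)^{-n-1}$. By Cauchy's formula, every derivative of $u$ in $(\lambda,\tau)$ is therefore continuous in $x\in[0,\infty)$ and tends to $0$ as $x\to\infty$.

For $0<h\le\frac12$ and $\xi\ge0$, let $U_h(\xi)$ be the function
$$ (\Lambda,\Theta)\longmapsto u(h\xi;\Lambda/h,\Theta/h) $$
on~$Q$. With $Y(\xi):=(1-e^{-2h\xi})/h\le2\xi$, and primes now denoting $\partial_\xi$, it satisfies
\begin{equation}\label{ode}
 \cL U_h:=-YU_h''+(2n-2)U_h'+(\Lambda+Y\Theta^2)U_h=0 .
\end{equation}

\begin{theorem}\label{PE}
The following hold for all $m,N\in\NN$, uniformly in $0<h\le\frac12$.
\begin{itemize}
\item[(i)] For $\xi\ge1$, $\partial_\xi^mU_h(\xi)=O(\xi^{-N})$.
\item[(ii)] For $0<\xi\le2$,
$$ U_h(\xi)=A_h(\xi)+B_h(\xi)\,\xi^n\log\xi, $$
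where $A_h,B_h$ are analytic in $\xi\in[0,2]$ and $\partial^m_\xi A_h,\ \partial_\xi^mB_h=O(1)$.
\item[(iii)] At a spectral point, $B_h(0)=e_nh^n(j)_n(k)_n$, where $e_n:=-\frac{(-2)^n}{n!(n-1)!}$. If $jk=0$, then $B_h(\xi)=0$ there for all~$\xi$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $V$ is real and continuous on $[0,\infty)$, $\cL V\ge0$ on $(0,\infty)$, $V(0)\ge0$ and $V(\infty)=0$. Then $V\ge0$, because $\cL V<0$ at a negative interior minimum. As a barrier we take $W:=(1+\epsilon\xi)^{-N}$, $N\ge1$. It satisfies $|W'|\le N\epsilon W$ and $YW''\le N(N+1)\epsilon W$. Since $\Lambda\ge\frac14$, we get $\cL W\ge W/8$ for a small $\epsilon=\epsilon(n,N)$.

Let $V_{ab}:=\partial_\Lambda^a\partial_\Theta^bU_h$, where now $a,b\in\NN$. Then $|V_{ab}(0)|\le1$, $V_{ab}(\infty)=0$, and
\begin{equation}\label{dode}
 \cL V_{ab}=-aV_{a-1,b}-2bY\Theta V_{a,b-1}-b(b-1)YV_{a,b-2}.
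\end{equation}
We claim that $|V_{ab}|\lesssim(1+\xi)^{-N}$ for every~$N$, and argue by induction on $a+b$. The right-hand side of \eqref{dode} is zero if $a+b=0$. Otherwise it is $\lesssim W$ in modulus, by the induction hypothesis with $N+1$ in place of~$N$. Hence $\cL(CW\pm V_{ab})\ge0$ for a large constant $C\ge1$, and so $|V_{ab}|\le CW$. This proves the claim, and with it the case $m=0$.

For $\xi\ge1$ we have $Y\ge1$, and all derivatives of $1/Y$ are bounded uniformly in~$h$. By \eqref{dode} and the claim,
$$ |V_{ab}''|\le(2n-2)|V_{ab}'|+C\xi^{-N}. $$
By the mean value theorem, $|V_{ab}'|\lesssim\xi^{-N}$ at some point of $[\xi,\xi+1]$. By Gronwall's inequality the same holds on the whole interval. The higher derivatives are estimated by solving \eqref{dode} for $V''_{ab}$ and differentiating.

(ii) Equation \eqref{ode} can be written as
$$ \xi U''-(2n-2)\frac\xi YU'-\Big(\Lambda\frac\xi Y+\xi\Theta^2\Big)U=0 . $$
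The function $\xi/Y=h\xi/(1-e^{-2h\xi})$ is holomorphic for $|h|<1$, $|\xi|<3$, and equals $\frac12$ at $\xi=0$. So $\xi=0$ is a regular singular point whose exponents, $0$ and~$n$, do not depend on the parameters. The Frobenius method gives a fundamental system
$$ y_1=\xi^n\phi_1(\xi),\qquad y_2=\phi_2(\xi)+c\,y_1\log\xi, $$
normalized by $\phi_1(0)=\phi_2(0)=1$ and $\phi_2^{(n)}(0)=0$. The denominators in the recursions do not involve the parameters. Hence $\phi_1,\phi_2$ and $c$ are jointly holomorphic for $|\xi|<3$, $|h|<1$, $(\Lambda,\Theta)\in\CC^2$.

The Wronskian at $\xi=1$ has no zeros, so it is bounded away from zero for $(h,\Lambda,\Theta)\in[0,\frac12]\times Q$. By~(i), $U_h(1)$ and $U_h'(1)$ are $O(1)$. Cramer's rule gives $U_h=c_1y_1+c_2y_2$ with $c_1,c_2=O(1)$. This proves~(ii), with $B_h=cc_2\phi_1$.

(iii) If $jk=0$, then $u_{jk}(x)=e^{-(j+k)x}$ has no logarithmic term. If $jk>0$, the expansion of ${}_2\!F_1$ at $1$ \cite[\S2.10, formula~(12)]{BE} shows that the leading logarithmic term of $u_{jk}$ is
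$$ -\frac{(j)_n(k)_n}{n!(n-1)!}(e^{-2x}-1)^n\log(1-e^{-2x}). $$
Now put $x=h\xi$.
\end{proof}

We record three consequences. First, for all $\xi>0$,
\begin{equation}\label{Um}
 \partial_\xi^mU_h(\xi)=O\big(\xi^{-\delta}(1+\xi)^{-N}\big)\qquad\text{if }\delta\ge0\text{ and }\delta>m-n .
\end{equation}
Second, for $m>n$ there is a constant $C_m\ne0$ such that
\begin{equation}\label{lead}
 \xi^{m-n}(-\partial_\xi)^mU_h(\xi)=C_mB_h(0)/e_n+O(\xi^{1/2}),\qquad 0<\xi\le1 .
\end{equation}
In particular, for fixed $j,k$,
\begin{equation}\label{blow}
 x^{m-n}\cN^mu_{jk}(x)\to C_m(j)_n(k)_n\qquad\text{as }x\searrow0 .
\end{equation}
Third, $U_h=\sum_{i\ge0}U_{h,i}$, where
$$ U_{h,0}:=U_h-\chi(2\xi)B_h\xi^n\log\xi,\qquad U_{h,i}:=\varphi(2^i\xi)B_h\xi^n\log\xi\quad(i\ge1). $$
For $i\ge1$ the function $U_{h,i}$ is supported in $\frac12\le2^i\xi\le2$, and for all $m$ and $N$,
\begin{equation}\label{Ui}
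 \partial_\xi^mU_{h,0}=O\big((1+\xi)^{-N}\big),\qquad \partial_\xi^mU_{h,i}=O\big(i\,2^{i(m-n)}\big).
\end{equation}

We also need a bound from below.

\begin{lemma}\label{pos}
For each $m\in\NN$, $(-\partial_\xi)^mU_h(\xi)\gtrsim1$ at all spectral points, uniformly for $1\le\xi\le2$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{jk}\ge2$. We use \eqref{Um} with $1/\lambda$ in place of $h$ and with $\delta=0$, which is allowed for the derivatives of order $0$ and $1$ since $n\ge2$. This gives $u_{jk}(x)\le C/(\lambda x)$ and $|u_{jk}'(x)|\le C\lambda$. By~\eqref{prob}, $\int y\,d\varpi_{jk}\le C\lambda$, and
$$ \varpi_{jk}\{y>4C\lambda\}\le\tfrac14,\qquad \varpi_{jk}\{y<\epsilon\lambda\}\le e\,u_{jk}\big(1/(\epsilon\lambda)\big)\le eC\epsilon=\tfrac14 $$
for $\epsilon=1/(4eC)$. Hence $\cN^mu_{jk}(x)\ge\frac12(\epsilon\lambda)^me^{-4C\lambda x}$. Take $x=h\xi$ and use $\frac14\le h\lambda\le4$.
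\end{proof}

Let $D$ act on \Mh functions by $f_{jk}\mapsto D_{jk}f_{jk}$. We call $D$ an \emph{elliptic multiplier of order} $t\in\RR$ if $D_{jk}\asymp(1+\lambda_{jk})^t$ and there are real functions $D_h=O(1)$ on~$Q$, $h=2^{-\nu}$, equal to $h^tD_{jk}$ at the spectral points. An example is $(I+\square)^t$, with $D_h=(h+\Lambda)^t$. Products of elliptic multipliers are elliptic, and so are inverses (use~$D_h^\dagger$).

The norm of $\mathcal M_s$ is given by $\sum c_{jk}(s)\|f_{jk}\|_2^2$, where
\begin{equation}\label{cjk}
 c_{jk}(s)=\frac{2(s+1)_n}{\Gamma(n)}\int_0^\infty(1-e^{-2x})^se^{-2nx}u_{jk}(x)^2\,dx
\end{equation}
for $s>-1$, and $c_{jk}(s)$ is defined by analytic continuation for $s>-n-1$. Blaschke and Engli\v s \cite[Section~3]{BlE} proved that
\begin{equation}\label{BEest}
 c_{jk}(s)\asymp[(j+1)(k+1)]^{-s-1}\qquad(j,k\ge0)
\end{equation}
for each $s>-n-1$. We add smoothness to this estimate. The result is used only in Section~\ref{Sec6}.

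\begin{corollary}\label{csym}
For $s>-n-1$, the sequence $c_{jk}(s)$ defines an elliptic multiplier of order $-s-1$.
\end{corollary}

\begin{proof}
The function $\phi(x):=e^{-2nx}\big((1-e^{-2x})/x\big)^s$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. For $s>-1$, insert $(s+1)_nx^s=\partial_x^nx^{s+n}$ in \eqref{cjk} and integrate by parts $n$ times. The boundary terms vanish by~\eqref{Um}. We find that $h^{-s-1}c_{jk}(s)$ is the value at the spectral point of
$$ \frac{2(-1)^n}{\Gamma(n)}\int_0^\infty\xi^{s+n}\,\partial_\xi^n\big[\phi(h\xi)U_h(\xi)^2\big]\,d\xi . $$
By \eqref{Um} with a small $\delta>0$, this integral is holomorphic for $\operatorname{Re}s>-n-1$ and is $O(1)$ for each such~$s$. Together with \eqref{BEest}, this proves the assertion.
\end{proof}

\section{\Mh Besov spaces}\label{Sec4}
\begin{theorem}\label{PA}
Let $0<p\le\infty$ and $\gamma\in\RR$. For \Mh $f$, the following quantities, finite or not, are equivalent:
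\begin{itemize}
\item[(a)] $\|f\|_{\cB^p_\gamma}$;
\item[(b)] $|f(0)|+\sum_{i_1,\dots,i_m}\|X_{i_1}\cdots X_{i_m}f\|_{p,\gamma+m/2}$, for any $m\in\NN$ with $m>-2\gamma$;
\item[(c)] $\|Df\|_{p,\gamma+t}$, for $D=(I+\square)^t$ or any other elliptic multiplier of order $t>-\gamma$.
\end{itemize}
If $\gamma>-n$, then for any $m\in\NN$ with $m>-\gamma$ they are also equivalent to
\begin{itemize}
\item[(d)] $|f(0)|+\|\cN^mf\|_{p,\gamma+m}$;
\item[(e)] $\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{p,\gamma+m}$.
\end{itemize}
If $\gamma\le-n$, there is an $f\in\cB^p_\gamma$ for which {\rm(d)} and {\rm(e)} are infinite for every $m>-\gamma$.
\end{theorem}

In this section $a_\nu:=2^{-\nu\gamma}\|f^\nu\|_p$. We consider functions
\begin{equation}\label{g}
 g=Z\cN^mDf,\qquad\text{together with numbers } r\ge|Z|+m+t,\quad\beta:=\gamma+r>0,
\end{equation}
where $Z$ is a word and $D$ is an elliptic multiplier of order~$t$. By \eqref{exp}, $g_x=\sum_{\nu\ge0}g_{\nu,x}$, where $g_{0,x}$ is a constant of modulus $\lesssim a_0$ and
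\begin{equation}\label{gnu}
 g_{\nu,x}=h^{-m-t}\,Z\Op\big(D_h\,(-\partial_\xi)^mU_h(x/h)\big)f^\nu,\qquad\nu\ge1.
\end{equation}

\begin{proposition}\label{upper}
In the setting \eqref{g}, assume that $\beta>m-n$. Then there is an $\epsilon\in(0,\beta]$ such that for every~$N$,
\begin{equation}\label{block}
 x^\beta\|(g_{\nu,x})^*_x\|_p\lesssim(2^\nu x)^\epsilon(1+2^\nu x)^{-N}a_\nu\qquad(\nu\ge1,\ x>0).
\end{equation}
Moreover, $\|g\|_{p,\beta}+\|g_{1/2}\|_\infty\lesssim\|f\|_{\cB^p_\gamma}$.
\end{proposition}

\begin{proof}
Choose $\delta$ with $\max(0,m-n)<\delta<\beta$. By \eqref{Um} and Lemmas~\ref{local} and~\ref{peetre},
$$ \|(g_{\nu,x})_h^*\|_p\lesssim h^{-r}(x/h)^{-\delta}(1+x/h)^{-N}\|f^\nu\|_p . $$
Passing from $(\cdot)^*_h$ to $(\cdot)^*_x$ costs a fixed power of $1+x/h$. This gives \eqref{block} with $\epsilon=\beta-\delta$. The bound for $\|g\|_{p,\beta}$ follows from Lemma~\ref{sum}, since constants belong to~$L^p_\beta$. The bound for $\|g_{1/2}\|_\infty$ follows by summing \eqref{block} at $x=\frac12$, since $\|v\|_\infty\lesssim\|v^*_{1/2}\|_p$.
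\end{proof}

The converse is harder for $p<1$, because local operators are then unbounded on~$L^p$ and $g$ need not be $M$-harmonic. We first prove a crude growth bound by the Hardy--Littlewood iteration (cf.~\cite{FS}). We then improve it by an absorption argument of the kind used for Euclidean Besov spaces (cf.~\cite{Ry}).

\begin{lemma}\label{growth}
In the setting \eqref{g}, $\|g_x\|_\infty\lesssim x^{-\beta-2n/q}\|g\|_{p,\beta}$ for $0<x\le1$. In particular, $|f(0)|\lesssim\|Df\|_{p,\beta}$.
\end{lemma}

\begin{proof}
By \eqref{word}, $Z$ shifts the bidegree by a fixed amount and preserves $j+k$. So \eqref{mono} and \eqref{weyl} give, for $0<x'<x\le1$,
$$ \|g_x\|_\infty\le\sum_{j,k}e^{-(j+k)(x-x')}d_{jk}\|g_{x'}\|_1\lesssim(x-x')^{1-2n}\|g_{x'}\|_\infty^{1-q}\|g_{x'}\|_p^q . $$
Fix $x_0\in(0,1)$, put $b:=\beta+2n/q$, and let $S:=\sup_{x_0<x\le1}(x-x_0)^b\|g_x\|_\infty$, which is finite. Given $x\in(x_0,1]$, let $\delta:=x-x_0$. By \eqref{polar} there is an $x'\in[x_0+\frac\delta3,x_0+\frac{2\delta}3]$ with $\|g_{x'}\|_p\lesssim\delta^{-\beta-1/q}\|g\|_{p,\beta}$. Then
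$$ \|g_x\|_\infty\lesssim\delta^{1-2n}(\delta^{-b}S)^{1-q}\delta^{-\beta q-1}\|g\|_{p,\beta}^q=\delta^{-b}S^{1-q}\|g\|^q_{p,\beta}. $$
Hence $S\lesssim\|g\|_{p,\beta}$ uniformly in~$x_0$, and we let $x_0\searrow0$. The last assertion holds because $D_{00}f(0)$ is the mean value of $(Df)_1$.
\end{proof}

\begin{proposition}\label{lower}
Let $g^i$ be finitely many functions as in \eqref{g}, with the same $f$ and~$r$. If $p<1$, assume that each satisfies the hypothesis of Proposition~\ref{upper}. Suppose there are local operators $T_i=T_{i,h,x}$, independent of~$f$, such that
\begin{equation}\label{rec}
 f^\nu=h^r\sum_iT_i\,g^i_x\qquad(\nu\ge1,\ h\le x\le2h).
\end{equation}
Then $\|f\|_{\cB^p_\gamma}\lesssim|f(0)|+\sum_i\|g^i\|_{p,\beta}$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $E$ and assume that it is finite. Let $b_0:=a_0$. For $\nu\ge1$ let $b_\nu$ be the minimum of $x^\beta\sum_i\|g_x^i\|_p$ over $[h,2h]$. By \eqref{polar}, $\|(b_\nu)\|_{\ell^p}\lesssim E$. Using \eqref{rec} at the minimizing~$x$, we get from Lemma~\ref{peetre}
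$$ a_\nu\lesssim\Big(\sum_ix^\beta\|(g_x^i)_x^*\|_p\Big)^{1-q}b_\nu^q . $$
This finishes the proof if $p\ge1$.

Let $p<1$. By \eqref{block},
\begin{equation}\label{absorb}
 a_\nu^p\lesssim\Big(\sum_{\kappa\ge0}\theta_{\kappa-\nu}\,a_\kappa^p\Big)^{1-p}(b_\nu^p)^p,\qquad\theta_l:=\min\{2^{\epsilon pl},2^{-(2n+2)l}\},
\end{equation}
and this holds trivially also for $\nu=0$. By \eqref{rec} and Lemma~\ref{growth},
$$ a_\nu\lesssim h^\beta\sum_i\|g^i_h\|_\infty\lesssim2^{2n\nu/p}E . $$
Thus, with the weights $\omega_\nu:=\min\{1,2^{-(2n+1)(\nu-\nu_0)}\}$, the sum $S:=\sum_\nu\omega_\nu a_\nu^p$ is finite for every~$\nu_0$. We have $\omega_\nu\le\omega_\kappa\max\{1,2^{(2n+1)(\kappa-\nu)}\}$, so $\sum_\nu\omega_\nu\theta_{\kappa-\nu}\lesssim\omega_\kappa$ uniformly in~$\nu_0$. Multiply \eqref{absorb} by $\omega_\nu$, sum, and apply H\"older's inequality. The result is $S\lesssim S^{1-p}(E^p)^p$, that is, $S\lesssim E^p$. Now let $\nu_0\to\infty$.
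\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{PA}]
By Proposition~\ref{upper}, (b) and (c) are dominated by~(a). If $\gamma>-n$, the same proposition applies to $Z\cN^lf$ with $|Z|+l\le m=r$, because $\gamma+m>l-n$. In view of \eqref{grad}, (d) and (e) are then dominated by (a) as well. By Lemma~\ref{growth}, (d) is always dominated by~(e). By that lemma and Proposition~\ref{lower}, it remains to verify \eqref{rec} in the cases (b), (c) and~(d).

For (c) and (d), let $g=\cN^mDf$ and $r=m+t$. For $h\le x\le2h$, the function $F:=D_h(-\partial_\xi)^mU_h(x/h)$ is $O(1)$. By Lemma~\ref{pos} it is $\gtrsim1$ at the spectral points. Comparing components, we obtain
\begin{equation}\label{rec2}
 f^\nu=h^r\Op\big(\varphi(\Lambda)F^\dagger\big)g_x ,
\end{equation}
which is \eqref{rec}. This also covers (b) with $m=0$.

For (b) with $m\ge1$, write the case $g=f$ of \eqref{rec2} as $f^\nu=Tv$, where $v:=f_x-f(0)$. Every smooth $v$ of mean zero equals $\sum_i\square^{-1}X_i^*X_iv$, and each $X_iv$ again has mean zero. Iterating, we get
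$$ f^\nu=\sum_{i_1,\dots,i_m}T(\square^{-1}X_{i_m}^*)\cdots(\square^{-1}X_{i_1}^*)(X_{i_1}\cdots X_{i_m}f)_x . $$
The operator $T$ annihilates $\cH^{jk}$ unless $\frac12\le h\lambda_{jk}\le2$. By \eqref{word}, each $X_i^*$ changes a nonzero eigenvalue of $\square$ at most by a bounded factor. So every $\square^{-1}$ may be replaced by $h\psi(h\square)$, where $\psi\in C_c^\infty(0,\infty)$ equals $1/\Lambda$ on a sufficiently large interval $[1/C,C]$. The operators $h^{1/2}\psi(h\square)X_i^*$ are local, and \eqref{rec} follows with $r=m/2$.
\end{proof}

We turn to the range $\gamma\le-n$. Here the logarithmic term, which is the obstruction to boundary smoothness studied by Graham~\cite{Gr}, becomes visible. Put
$$ G_\nu f:=\sum_{j,k}\chi(2^{-\nu}\lambda_{jk})(j)_n(k)_nf_{jk}. $$

\begin{proposition}\label{crit}
Let $\gamma\le-n$ and $m>-\gamma$, and let {\rm(d)}, {\rm(e)} be as in Theorem~\ref{PA}.
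\begin{itemize}
\item[(i)] Let $1\le p\le\infty$ and $(p,\gamma)\ne(\infty,-n)$. Then each of {\rm(d)}, {\rm(e)} is finite if and only if $f\in\cB^p_\gamma$ and $f$ is pluriharmonic.
\item[(ii)] Let $(p,\gamma)=(\infty,-n)$. Then each of {\rm(d)}, {\rm(e)} is finite if and only if $f\in\cB^\infty_{-n}$ and $\sup_\nu\|G_\nu f\|_\infty<\infty$.
\item[(iii)] Let $p<1$ and $\gamma=-n$. Then {\rm(e)} is finite for some \Mh $f$ which is not pluriharmonic.
\end{itemize}
\end{proposition}

\begin{proof}
For $p\ge1$, the proof above gives (a)${}\lesssim{}$(d)${}\lesssim{}$(e) with no restriction on~$\gamma$.

(i) Suppose (d) is finite and $jk>0$. Since $\Pi_{jk}$ is bounded on $L^p(d\sigma)$, \eqref{polar} and \eqref{blow} show that $x^{\gamma+n}\|f_{jk}\|_p$ belongs to $L^p(dx/x)$ near $x=0$. This forces $f_{jk}=0$. Conversely, let $f\in\cB^p_\gamma$ be pluriharmonic. By Theorem~\ref{PE}(iii) we may replace $U_h$ by $U_{h,0}$ in~\eqref{gnu}. By \eqref{Ui}, the proof of Proposition~\ref{upper} then works with $\delta=0$ for every $\beta>0$. So (e) is finite by~\eqref{grad}.

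For the other two parts we show that, for $0<p\le\infty$ and $f\in\cB^p_{-n}$,
\begin{equation}\label{critical}
 \text{(e) is finite}\iff\text{(d) is finite}\iff(\|G_\nu f\|_p)_\nu\in\ell^p .
\end{equation}
Proposition~\ref{upper}, with $\beta=m-n$, controls all the terms in \eqref{grad} with $l<m$. This gives the first equivalence. Next, define $\tilde g$ by $\tilde g_x:=C_mx^{n-m}G_\nu f$ for $2^{-\nu-1}<x\le2^{-\nu}$, $\nu\ge1$, and $\tilde g_x:=0$ for $x>\frac12$. By Theorem~\ref{PE}(iii),
$$ x^{m-n}\tilde g_x=\sum_{\nu\ge1:\ x\le h}h^{-n}\Op\big(C_mB_h(0)/e_n\big)f^\nu . $$
Subtract this from the expansion \eqref{gnu} of $x^{m-n}(\cN^mf)_x$. Use \eqref{lead} for $x\le h$ and Theorem~\ref{PE}(i) for $x>h$. By Lemma~\ref{peetre}, the $\nu$-th term of the difference has $L^p$ norm $\lesssim a_\nu\min\{x/h,h/x\}^{1/2}$. Hence $\cN^mf-\tilde g\in L^p_{m-n}$ by Lemma~\ref{sum}. By \eqref{polar}, $\tilde g\in L^p_{m-n}$ exactly when $(\|G_\nu f\|_p)\in\ell^p$. This proves \eqref{critical}, and hence~(ii).

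(iii) Let $\mu$ be the difference of the normalized arc length measures on the circles $\{|\zeta_1|=1\}$ and $\{|\zeta_2|=1\}$ in~$\pBn$. It is invariant under $\zeta\mapsto e^{i\theta}\zeta$ and has total mass zero, so $\Pi_{jk}\mu=0$ unless $j=k\ge1$. Define $f$ by $f_{jj}:=(j)_n^{-2}\Pi_{jj}\mu$ for $j\ge1$, all other components being zero. Then $f$ is $M$-harmonic, and it is not pluriharmonic since $\mu\ne0$.

We have $G_\nu f=\chi(h\square)\mu$. Also $B_h(0)/e_n\gtrsim1$ at the spectral points with $j=k$, so $h^{-n}f^\nu=\Op\big(\varphi(\Lambda)\,\iota(B_h(0)/e_n)\big)\mu$ with $\iota$ as in Section~\ref{Sec2}. Both functions are thus of the form $T\mu$ with $T$ local. Integrating $w_h^{N+1}$ over the circles gives
$$ |T\mu(\zeta)|\lesssim h^{1-n}\sum_{i=1}^2\Big(1+\frac{1-|\zeta_i|}h\Big)^{-N}. $$
Since $\sigma\{1-|\zeta_i|^2<\delta\}=\delta^{n-1}$ for $\delta\le1$, we get $\|T\mu\|_p\lesssim h^{(n-1)(1/p-1)}$. This sequence is in~$\ell^p$. So $f\in\cB^p_{-n}$, and \eqref{critical} applies.
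\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{PA}]
Let $\gamma\le-n$. If $(p,\gamma)\ne(\infty,-n)$, take $f$ whose only nonzero component is~$f_{11}$. Then $f\in\cB^p_\gamma$, while (d), and hence (e), is infinite by~\eqref{blow}.

If $(p,\gamma)=(\infty,-n)$, fix $\eta\in\pBn$. For $j=2,4,8,\dots$ put
$$ f_{j1}:=\frac{\Pi_{j1}(\cdot,\eta)}{d_{j1}\,(j)_n\,n!}, $$
and let all other components be zero. Each $f^\nu$ has a bounded number of terms, each of supremum norm $\lesssim2^{-\nu n}$. So $f\in\cB^\infty_{-n}$. But $G_\nu f(\eta)=\sum_{i\ge1}\chi(2^{-\nu}\lambda_{2^i,1})\to\infty$, and Proposition~\ref{crit}(ii) applies.
\end{proof}

\section{\Mh Sobolev spaces}\label{Sec5}
Fix $1\le p<\infty$ and $s>-1$, put $\beta:=(s+1)/p$, and abbreviate $W^{t,p}(\Bn,d\mu_s)$ to~$W^t$. For $m\in\NN$, the space $W^m$ consists of the functions whose derivatives of order at most $m$ lie in $L^p(d\mu_s)=L^p_\beta$. The space $W^{-m}$ consists of the distributions $\sum_{|\alpha|\le m}\partial^\alpha g^\alpha$ with $g^\alpha\in L^p_\beta$, and carries the quotient norm. For $t=m+\theta$ with $m$ an integer and $0<\theta<1$, we take for $W^t$ either the complex interpolation space $[W^m,W^{m+1}]_\theta$ or the real one $(W^m,W^{m+1})_{\theta,p}$. The result is the same for both choices. For $s=0$ and $1<p<\infty$ they give the restrictions to $\Bn$ of the Bessel potential spaces and of the Slobodeckij spaces, respectively.

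\begin{theorem}\label{PB}
Let $t\in\RR$ and let $f$ be $M$-harmonic.
\begin{itemize}
\item[(i)] If $t<n+\beta$, then $f\in W^t$ if and only if $f\in\cB^p_{\beta-t}$.
\item[(ii)] If $t\ge n+\beta$, then $f\in W^t$ if and only if $f\in\cB^p_{\beta-t}$ and $f$ is pluriharmonic.
\end{itemize}
In both cases $\|f\|_{W^t}\asymp\|f\|_{\cB^p_{\beta-t}}$ for such~$f$.
\end{theorem}

Closed subspaces of an interpolation scale need not form an interpolation scale. We therefore interpolate operators defined on the ambient spaces.

\begin{proof}
Let $\ell^p_\gamma$ be the space of sequences $v=(v_\nu)_{\nu\ge1}$ in $L^p(d\sigma)$ with $\sum_\nu(h^\gamma\|v_\nu\|_p)^p<\infty$. These are weighted $L^p$ spaces. So both interpolation methods, applied to $\ell^p_{\gamma_0}$ and $\ell^p_{\gamma_1}$, give $\ell^p_{(1-\theta)\gamma_0+\theta\gamma_1}$ \cite[Theorems 5.4.1 and~5.5.3]{BL}.

\emph{Step 1: $\|f\|_{\cB^p_{\beta-t}}\lesssim\|f\|_{W^t}$ for all~$t$.} Fix an integer $m_0>\max(n,t+1)$ and a nonnegative $\psi\in C_c^\infty(1,2)$ of integral one. Let
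$$ F_h:=\int\psi(\xi)(-\partial_\xi)^{m_0}U_h(\xi)\,d\xi . $$
Then $F_h=O(1)$, and $F_h\gtrsim1$ at the spectral points by Lemma~\ref{pos}. For any distribution $g$ on $\Bn$ define
$$ J_\nu g:=\int\psi^{(m_0)}(\xi)\,g_{h\xi}\,d\xi,\qquad E_\nu g:=\Op\big(\varphi(\Lambda)F_h^\dagger\big)J_\nu g, $$
the first being a distribution on~$\pBn$. For \Mh $f$, integration by parts in \eqref{exp} gives $E_\nu f=f^\nu$.

By \eqref{polar} and H\"older's inequality,
\begin{equation}\label{shell}
 \sum_{\nu\ge1}\Big(h^\beta\int_1^2\|g_{h\xi}\|_p\,d\xi\Big)^p\lesssim\|g\|_{p,\beta}^p .
\end{equation}
For $0\le m\le m_0$ we have $J_\nu g=h^m\int\psi^{(m_0-m)}(\xi)(\cN^mg)_{h\xi}\,d\xi$. So $J=(J_\nu)$ and $E=(E_\nu)$ are bounded from $W^m$ into~$\ell^p_{\beta-m}$.

On $\{|z|>\frac14\}$, an element of $W^{-m}$ is a finite sum of terms $Z\cN^lg$ with $|Z|+l\le m$ and $g\in L^p_\beta$, with control of the norms. To see this, express the partial derivatives through $X_i,\cR,\cN$ and move the smooth coefficients to the right. For such a term,
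$$ E_\nu(Z\cN^lg)=h^{-l}\Op\big(\varphi(\Lambda)F_h^\dagger\big)Z\int\psi^{(m_0+l)}(\xi)\,g_{h\xi}\,d\xi . $$
By Lemma~\ref{local} and \eqref{shell}, $E$ is bounded from $W^{-m}$ into~$\ell^p_{\beta+m}$.

By interpolation, $E:W^t\to\ell^p_{\beta-t}$ is bounded, and so is $J$ if $t\ge0$. Finally, $f(0)$ is the integral of $f$ against a fixed radial test function, so $|f(0)|\lesssim\|f\|_{W^t}$.

\emph{Step 2: if $f\in W^t$ and $t\ge n+\beta$, then $f$ is pluriharmonic.} By Step~1, $Jf\in\ell^p_{\beta-t}\subset\ell^p_{-n}$, so $h^{-n}\|J_\nu f\|_p\to0$ as $\nu\to\infty$. On the other hand, by~\eqref{blow},
\begin{align*}
 h^{-n}\Pi_{jk}J_\nu f&=h^{m_0-n}\int\psi(\xi)(\cN^{m_0}u_{jk})(h\xi)\,d\xi\;f_{jk}\\
 &\longrightarrow C_{m_0}(j)_n(k)_n\int\psi(\xi)\xi^{n-m_0}\,d\xi\;f_{jk}.
\end{align*}
Hence $f_{jk}=0$ whenever $jk>0$.

\emph{Step 3: the converse for $t\le0$.} For $v$ in any $\ell^p_\gamma$, define $\cP v$ by
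$$ (\cP v)_x:=\sum_{\nu\ge1}\Op\big(U_h(x/h)\big)v_\nu . $$
Each term is $M$-harmonic, and for fixed $x$ its supremum norm is $\lesssim h^N\|v_\nu\|_p$ for every~$N$. By the maximum principle the series converges locally uniformly. So $\cP v$ is \Mh and $\|(\cP v)_{1/2}\|_\infty\lesssim\|v\|_{\ell^p_\gamma}$. Moreover $\cP\big((f^\nu)_{\nu\ge1}\big)=f-f(0)$.

Let $m\ge1$ and let $v$ be finitely supported. Then $\cP v=\cN^mg$, where
$$ g_x:=\sum_\nu h^m\Op\Big(\int_{x/h}^\infty\frac{(\xi-x/h)^{m-1}}{(m-1)!}\,U_h(\xi)\,d\xi\Big)v_\nu . $$
The function $g$ is smooth at the origin, because it arises from $\cP v$ by dividing the homogeneous part of each degree $l\ge1$ by~$l^m$. By \eqref{Um}, the integral is $O((1+x/h)^{-N})$. Lemma~\ref{sum} now gives $\|g\|_{p,\beta}\lesssim\|v\|_{\ell^p_{\beta+m}}$. The same estimate holds for $m=0$, with $g=\cP v$. Since $\cN^m$ has polynomial coefficients, it maps $L^p_\beta$ boundedly into~$W^{-m}$. By density, $\cP:\ell^p_{\beta+m}\to W^{-m}$ is bounded for all $m\in\NN$. By interpolation, $\cP:\ell^p_{\beta-t}\to W^t$ is bounded for all $t\le0$.

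\emph{Step 4: the converse for $t>0$.} Define $\cP_i$ like $\cP$, with $U_{h,i}$ in place of~$U_h$. For $i\ge1$, $\cP_iv$ is supported in $x\le2^{-i}$. So $\cP v=\sum_i\cP_iv$ is a locally finite sum, and $\cP_0v=\cP v$ for $|z|\le e^{-1/2}$.

Let $m\in\NN$ and $|Z|+l\le m$, and write $\xi=x/h$. By \eqref{Ui} and Lemma~\ref{local}, $x^\beta$ times the $L^p$ norm of the $\nu$-th term of $(Z\cN^l\cP_iv)_x$ is at most a constant times
$$ h^{\beta-m}\|v_\nu\|_p\cdot\begin{cases}\xi^\beta(1+\xi)^{-N},&i=0,\\ i\,2^{i(m-n-\beta)}\,\mathbf 1_{[1/2,2]}(2^i\xi),\quad&i\ge1.\end{cases} $$
Lemma~\ref{sum} with $c=2^i$, together with \eqref{grad}, yields
$$ \|\cP_iv\|_{W^t}\lesssim(1+i)\,2^{i(t-n-\beta)}\|v\|_{\ell^p_{\beta-t}} $$
for $t=m$, uniformly in~$i$. By interpolation this holds for every $t\ge0$.

If $t<n+\beta$, we can sum over~$i$, so $\cP:\ell^p_{\beta-t}\to W^t$ is bounded. If $f$ is pluriharmonic and $v=(f^\nu)$, then $\cP_iv=0$ for $i\ge1$ by Theorem~\ref{PE}(iii). In that case $f-f(0)=\cP_0v$, and the estimate for $i=0$ suffices, whatever $t$ is.
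\end{proof}

\section{\Mh Bergman kernels}\label{Sec6}
By \cite[Section~2]{EY}, the reproducing kernel of $\mathcal M_s$ is
\begin{equation}\label{K}
 K_s(e^{-x}\zeta,e^{-x'}\eta)=\sum_{j,k}\frac{u_{jk}(x)u_{jk}(x')}{c_{jk}(s)}\,\Pi_{jk}(\zeta,\eta).
\end{equation}
Since $u_{jk}(x)\le e^{-(j+k)x}$, the series converges uniformly when one of the two points stays in a compact subset of~$\Bn$.

\begin{theorem}\label{PC}
For $s>-n-1$ and $z,w\in\Bn$,
$$ |K_s(z,w)|\lesssim|1-\spr{z,w}|^{-n-1-s},\qquad K_s(z,z)\ge\rho(z)^{-n-1-s}. $$
\end{theorem}

\begin{proof}
By Corollary~\ref{csym}, $D_{jk}:=1/c_{jk}(s)$ is an elliptic multiplier of order $s+1$. Let $z=e^{-x}\zeta$ and $w=e^{-x'}\eta$. By \eqref{K}, $K_s(z,w)-1$ is the sum over $\nu\ge1$ of the kernels of
$$ h^{-s-1}\Op\big(\varphi(\Lambda)D_hU_h(x/h)U_h(x'/h)\big), $$
evaluated at $(\zeta,\eta)$. Put $\delta:=|1-\spr{z,w}|$, so that $\delta\le x+x'+|1-\spr{\zeta,\eta}|$. By \eqref{Um} and Lemma~\ref{local},
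$$ |K_s(z,w)|\lesssim1+\sum_{\nu\ge1}2^{\nu(n+1+s)}(1+2^\nu\delta)^{-N}\lesssim\delta^{-n-1-s}, $$
where we take $N>n+1+s$ and use $n+1+s>0$.

For $z=w$ all terms in \eqref{K} are nonnegative. Since $d_{j0}=(n)_j/j!$ and $c_{j0}(s)=(n)_j/(n+1+s)_j$, those with $k=0$ add up to $\rho(z)^{-n-1-s}$.
\end{proof}

For $s>-1$ and $g\in L^1(d\mu_s)$, let $P_sg(z):=\int K_s(z,w)g(w)\,d\mu_s(w)$.

\begin{corollary}\label{PD}
Let $s>-1$.
\begin{itemize}
\item[(i)] For $1\le p\le\infty$ and $\gamma<s+1$, $P_s$ maps $L^p_\gamma$ boundedly onto~$\cB^p_\gamma$.
\item[(ii)] For $1\le p<\infty$ and $s'>-1$, $P_s$ is bounded on $L^p(d\mu_{s'})$ if and only if $s'+1<p(s+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By H\"older's inequality, $L^p_\gamma\subset L^1(d\mu_s)$. Choose $t>\max(0,-\gamma)$ and let $D_{jk}:=c_{jk}(s)/c_{jk}(s+t)$. This is an elliptic multiplier of order~$t$, and by \eqref{K} the operator $DP_s$ has the kernel $K_{s+t}$ with respect to~$d\mu_s$. Put $a:=\gamma+t>0$ and $b:=s+1-\gamma>0$. Theorem~\ref{PC} gives
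$$ \rho(z)^{\gamma+t}|DP_sg(z)|\lesssim\int_\Bn\frac{\rho(z)^a\rho(w)^b}{|1-\spr{z,w}|^{n+a+b}}\,\rho(w)^\gamma|g(w)|\,\frac{dw}{\rho(w)} . $$
By the Forelli--Rudin estimate \cite[Proposition~1.4.10]{Ru}, the fraction has bounded integrals in each variable against $dz/\rho$. So $DP_s:L^p_\gamma\to L^p_{\gamma+t}$ is bounded. By Theorem~\ref{PA}(c), so is $P_s:L^p_\gamma\to\cB^p_\gamma$.

If $f\in\cB^p_\gamma$, then $\rho^tDf\in L^p_\gamma$ by the same theorem. Integrating \eqref{K} term by term and using \eqref{cjk}, we get
$$ P_s(\rho^tDf)=\frac{(s+1)_n}{(s+t+1)_n}\,f . $$
Hence $P_s$ is onto.

(ii) Sufficiency is the case $\gamma=(s'+1)/p$ of~(i). Conversely, suppose that $P_s$ is bounded on $L^p(d\mu_{s'})$. Then so is the functional $g\mapsto P_sg(0)=\int g\,d\mu_s$. Thus $\rho^{s-s'}$ belongs to the dual of $L^p(d\mu_{s'})$. This means that either $s'+1<p(s+1)$, or $p=1$ and $s'=s$. In the latter case $P_s$ would be bounded on~$L^\infty$, by the symmetry of~$K_s$. But $P_sL^\infty=\cB^\infty_0$ by~(i), and this space contains the unbounded function $\log(1-z_1)$ by Theorem~\ref{PA}(d).
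\end{proof}

Two questions are not settled here. Theorem~\ref{PC} gives the size of~$K_s$, but not the finer structure of its boundary singularity expected in~\cite{EY}. Also, Proposition~\ref{crit}(iii) shows that for $p<1$ the finiteness of (e) at $\gamma=-n$ does not force pluriharmonicity, and we have not determined for which $\gamma<-n$ it does.

\end{document}
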